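\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.72,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
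\newcommand{\SP}{\mathbf{SP}}
\newcommand{\oQ}{\overline Q}
\newcommand{\oT}{\overline T}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Width}{width}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Gauss valuations, Pl\"ucker coordinates and moduli of del Pezzo pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacking, Keel and Yu conjectured that the stable pair compactification of a moduli space of polarized log Calabi-Yau pairs with maximal boundary is finitely covered by a complete toric variety.
Using mirror symmetry, they proved this for anti-canonically polarized del Pezzo surfaces whose boundary is a cycle of curves of degree one.
We give a short proof of their theorem that uses no mirror symmetry and no curve counts.
In degrees two to six, we compare the moduli map with the Pl\"ucker coordinates of a space of Laurent polynomials, and never describe a degenerate surface.
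In degree one, the Weierstrass equation gives a finite cover by a weighted projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Consider triples $(X,E=E_1+\dots+E_n,\Theta)$ consisting of a smooth complex projective variety, a normal crossing anti-canonical divisor that has a 0-stratum, and an ample divisor that avoids the 0-strata.
Let $Q$ be a connected component of their moduli space.
The pairs $(X,E+\epsilon\Theta)$ are stable for $0<\epsilon\ll1$, so $Q$ has a closure $\oQ$ in the coarse moduli space $\SP$ of stable pairs.
Hacking, Keel and Yu made the following conjecture:

\begin{conjecture}[{\cite[Conjecture 1.2]{HKY}}]\label{conj:main}
The variety $\oQ$ is the image of a complete toric variety under a finite morphism.
\end{conjecture}

We call $(X,E,\Theta)$ a \emph{del Pezzo triple of degree $n$} if $X$ is a smooth del Pezzo surface, $E\in|-K_X|$ is a cycle of $n$ rational curves with $-K_X\cdot E_i=1$, and $\Theta\in|-K_X|$ contains no node of $E$.
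Then $K_X^2=n$.
The $E_i$ are $(-1)$-curves if $n\ge2$, and $E$ is an irreducible nodal curve if $n=1$.
Any deformation of a del Pezzo triple, among the triples above, is again a del Pezzo triple.
Our purpose is to give a short proof of the main theorem of \cite{HKY}:

\begin{theorem}[{\cite[Theorem 1.3]{HKY}}]\label{thm:main}
Conjecture \ref{conj:main} holds for del Pezzo triples.
More precisely, if $Q$ contains a del Pezzo triple of degree $n$, then it consists of all of them, and there is a finite surjective morphism from a projective toric variety onto $\oQ$.
\end{theorem}

We know of two earlier proofs.
Hacking, Keel and Yu define a secondary fan by Mori theory, and build a mirror family over its toric variety from counts of non-archimedean disks.
They then examine the degenerate fibers to prove stability and finiteness.
Alexeev, Arg\"uz and Bousseau \cite{AAB} prove Conjecture \ref{conj:main} for all surfaces by a double mirror construction, which uses log deformation theory and punctured Gromov-Witten invariants.
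The weaker statement that $Q$ is unirational has a direct proof for surfaces, due to Tran \cite{Tran}.

The proof given here uses classical facts on del Pezzo surfaces, Weierstrass equations and toric varieties.
Its only other input is the general theorem that $\SP$ is proper and that its determinant line bundle is ample, recalled as Theorem \ref{thm:KSBA}.
No result of \cite{HKY} or \cite{AAB} is used.

\begin{remark}
The earlier proofs also show that a particular toric variety, the one given by the secondary fan, covers $\oQ$ through the mirror family; see \cite[Theorems 1.4 and 8.2]{HKY}.
Neither the secondary fan nor the mirror family occurs in Conjecture \ref{conj:main}, and we make no claim about them.
Our toric variety is defined by a Newton polytope.
\end{remark}

\begin{remark}
Several ingredients have earlier sources.
The model for the argument is the toric case, due to Gelfand-Kapranov-Zelevinsky \cite{GKZ} and Alexeev \cite{Alexeev}.
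The Gauss valuations below are the rational points of the essential skeleton of Kontsevich-Soibelman \cite{KS}, which is also central in \cite{HKY}.
Proposition \ref{prop:lattice} is a computation with the weight function of Musta\c t\u a-Nicaise \cite{MN}, and Lemma \ref{lem:Izumi} is an inequality of Izumi type, cf.\ \cite{BFJ}.
Definition \ref{def:free} is closely related to the valuative independence of theta functions \cite{CMMM,BL}; in our cases it is checked by inspection.
Blowdowns like those of Lemma \ref{lem:blowdown} go back to Looijenga \cite{Looijenga}, and the roots that we use as parameters are essentially the period coordinates of \cite{GHK}.
Explicit equations were used for related moduli spaces of stable pairs by Alexeev-Thompson \cite{AT}.
\end{remark}

Here is an overview of the argument.

Suppose first that $(X,E)$ is toric, so that $\Theta$ is cut out by a Laurent polynomial $\theta$.
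In a one-parameter degeneration, the orders of vanishing of the coefficients of $\theta$ decide which log pluricanonical forms extend to the stable limit.
In Section \ref{sec:limits} we show that this remains true whenever $X\setminus E$ contains an open torus with the same volume form.

Now let $\theta$ depend on a point of a torus $T$.
There are two tuples of functions on $T$ to compare: the homogeneous coordinates of the moduli map, and the Pl\"ucker coordinates of the space of log pluricanonical forms, viewed as a space of Laurent polynomials.
Since $\SP$ is polarized by the determinant of this space, we get an identity of the shape
\[
(\text{order of the first tuple})+N\cdot(\text{weighted order of the second tuple})=0,\qquad N>0,
\]
along arcs in $T$; see Lemma \ref{lem:identity}.
A cancellation of leading terms can only increase either order.
So if the weights, which come from $\theta$, are unaffected by cancellation, then so are both orders.
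For the first tuple, this says that it has no base point on the toric variety of its Newton polytope.
It consists of sections of an ample line bundle there, so the resulting morphism is finite.
This is Theorem \ref{thm:criterion}.

In Section \ref{sec:del_Pezzo} we write down $T$ and $\theta$ for $n\ge2$.
The coordinates on $T$ are the roots of $\theta$ along the boundary, together with two of its coefficients.
The case $n=1$ is done directly.

\section{Stable limits via Gauss valuations}\label{sec:limits}

In this section we recall what we need about $\SP$, and then determine the log pluricanonical forms that extend to a stable limit.

\subsection{The moduli space of stable pairs}

Throughout, $\epsilon$ is a rational number with $0<\epsilon\le1/9$, small enough that del Pezzo triples give stable pairs.
We write $\SP$ for the coarse moduli space of two-dimensional stable pairs of a fixed volume with coefficients in $\bbZ+\bbZ\epsilon$.
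The following is standard; see \cite[Chapter 2 and Theorem 8.2]{Kollar} for the construction and for (1), and \cite[Corollary 7.3 and its proof]{KP} for (2).

\begin{theorem}\label{thm:KSBA}
The following hold:
\begin{enumerate}
\item Let $(C,0)$ be a smooth pointed curve.
After a finite base change, a stable family over $C\setminus0$ extends to a stable family $(\cX,\Delta)\to C$.
If the general fiber is normal, then $\cX$ is normal, $\Delta$ has no vertical component, and $(\cX,\Delta+\cX_0)$ is log canonical.
\item Let $m>0$ be sufficiently divisible.
For stable families $f\colon(\cX,\Delta)\to B$ over normal varieties, the sheaves $f_*\cO(m(K_{\cX/B}+\Delta))$ are locally free and commute with base change.
A positive power of their determinants $\lambda_B$ descends to an ample line bundle on $\SP$.
\end{enumerate}
\end{theorem}

Fix $m$ as in (2), such that $k\coloneqq m\epsilon$ is an integer.
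By (2), there are an integer $N>0$ and an embedding $\SP\subset\bbP^l$ such that each moduli map $B\to\SP\subset\bbP^l$ is given by sections $\sigma_0,\dots,\sigma_l$ of $\lambda_B^{\otimes N}$.
These sections generate $\lambda_B^{\otimes N}$ and commute with base change.

\subsection{The lattice of log pluricanonical forms}

\begin{notation}\label{nota:G}
Let $G=\Gm^2$, with coordinates $x,y$ and volume form $\Omega=\frac{dx}x\wedge\frac{dy}y$.
For $\mu=(i,j)\in\bbZ^2$ put $z^\mu=x^iy^j$.
The \emph{width} of a Laurent polynomial in $x,y$ is the sum of the lengths of the projections of its Newton polygon to the two axes.
We say that a triple $(X,E,\Theta)$ over a field is \emph{presented by} a Laurent polynomial $\theta$ if $X$ is a smooth projective surface containing $G$ as a dense open subset, and
\[
\Div_X\Omega=-E,\qquad \Theta|_G=\Div_G\theta.
\]
In this case $h\mapsto h\,\Omega^{\otimes m}$ identifies $H^0(X,\cO(k\Theta))$ with $H^0(X,\cO(m(K_X+E+\epsilon\Theta)))$.
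For every $h$ in this space, $h\theta^k$ is a Laurent polynomial.

Given a smooth pointed curve $(C,0)$, let $F$ be its function field, $R\subset F$ the local ring at $0$, $s$ a uniformizer, and $\ord$ the order of vanishing at $0$.
For $v\in\bbQ^2$, the \emph{Gauss valuation} $\val_v$ on $F(x,y)$ is given by
\[
\val_v\Big(\sum_\mu p_\mu z^\mu\Big)=\min_\mu\big(\ord p_\mu+\langle\mu,v\rangle\big).
\]
We use the same notation for Laurent polynomials in other variables.
\end{notation}

\begin{proposition}\label{prop:lattice}
Let $f\colon(\cX,\Delta)\to C$ be a stable family with generic fiber $(X,E+\epsilon\Theta)$.
Assume that $(X,E,\Theta)$ is presented by a Laurent polynomial $\theta$ over $F$ of width at most $1/\epsilon$.
Let $\Lambda\subset V\coloneqq H^0(X,\cO(k\Theta))$ be the stalk at $0$ of $f_*\cO(m(K_{\cX/C}+\Delta))$.
Then
\[
\Lambda=\{h\in V:\val_v(h)\ge0\text{ for all }v\in\bbQ^2\}.
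\]
\end{proposition}

The proof rests on a comparison of arbitrary divisorial valuations with Gauss valuations.
Let $W$ be a prime divisor lying over $0\in C$ on a normal birational model of $G\times C$.
Put
\[
\nu=\frac{\ord_W}{\ord_Ws},\qquad \delta(\nu)=\frac{1+\ord_W\big(\Omega\wedge\frac{ds}s\big)}{\ord_Ws}.
\]
We call $\nu$ a \emph{vertical valuation}; it restricts to $\ord$ on $F$.
Each $\val_v$ is vertical and has $\delta(\val_v)=0$, since it comes from a toric divisor in the coordinates $x,y,s$.

\begin{lemma}\label{lem:Izumi}
Let $\nu$ be a vertical valuation and $v=(\nu(x),\nu(y))$.
Then $\delta(\nu)\ge0$, and every nonzero Laurent polynomial $p$ over $F$ satisfies
\[
\val_v(p)\le\nu(p)\le\val_v(p)+\Width(p)\,\delta(\nu).
\]
\end{lemma}

\begin{proof}
The valuations $\nu$ and $\val_v$ agree on each term of $p$, which gives the left inequality.

A wedge product of logarithmic differentials has at most a simple pole along any prime divisor.
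Hence $\delta(\nu)\ge0$.
Applying the same fact to
\[
\frac{dg}g\wedge\frac{dy}y\wedge\frac{ds}s=\frac{x\partial_xg}g\,\Omega\wedge\frac{ds}s
\]
gives $\nu(x\partial_xg)\ge\nu(g)-\delta(\nu)$ for every nonzero $g\in F(x,y)$, and likewise for $y\partial_y$.
So each of the operators $x\partial_x-i$ and $y\partial_y-j$, for $i,j\in\bbZ$, lowers $\nu$ by at most $\delta(\nu)$.
Given a term of $p$, a product of at most $\Width(p)$ such operators kills all the other terms and multiplies the given one by a nonzero integer.
Thus every term of $p$ has value at least $\nu(p)-\Width(p)\,\delta(\nu)$, which is the right inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
An element $h\in V$ lies in $\Lambda$ if and only if $h\,(\Omega\wedge\frac{ds}s)^{\otimes m}$ is a section of $m(K_\cX+\Delta+\cX_0)$ near $\cX_0$.
This is equivalent to
\begin{equation}\label{eq:weight}
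\nu(h)+m\,\delta(\nu)\ge0\quad\text{for every vertical valuation }\nu.
\end{equation}
Indeed, \eqref{eq:weight} says that the form has a pole of order at most $m$ along every prime divisor over $0$.
This is necessary because $(\cX,\Delta+\cX_0)$ is log canonical, and sufficient because these divisors include the components of $\cX_0$.

Taking $\nu=\val_v$ in \eqref{eq:weight} gives $\val_v(h)\ge0$.
Conversely, suppose that $\val_v(h)\ge0$ for all $v$.
Let $\nu$ be vertical and $v=(\nu(x),\nu(y))$.
Lemma \ref{lem:Izumi}, applied to $h\theta^k$ and to $\theta$, gives
\[
\nu(h\theta^k)\ge\val_v(h\theta^k)\ge k\val_v(\theta)\ge k\,\nu(\theta)-\frac k\epsilon\,\delta(\nu).
\]
Since $k/\epsilon=m$, this is \eqref{eq:weight}.
\end{proof}

\section{Extension of the moduli map to a toric variety}\label{sec:extension}

In this section we prove a criterion for a family of stable pairs over an open subset of a torus to have a toric compactification that is finite over $\SP$.

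Let $T$ be an algebraic torus.
An \emph{arc} in an open subset $T^\circ\subset T$ is a point $\gamma\in T^\circ(F)$, for some $(C,0)$ as in Notation \ref{nota:G}.
Its \emph{weight} is the cocharacter $w$ of $T$ such that $\langle\chi,w\rangle=\ord\chi(\gamma)$ for all characters $\chi$.
For a regular function $g$ on $T$, let $g^\trop(w)$ be the minimum of $\langle\chi,w\rangle$ over the characters occurring in $g$, with $0^\trop=+\infty$.
Every arc of weight $w$ satisfies
\begin{equation}\label{eq:trop}
\ord g(\gamma)\ge g^\trop(w).
\end{equation}
Equality holds for the arc $s\mapsto s^wt$ when $t\in T(\bbC)$ is general.

Similarly, a regular function $\theta$ on $G\times T$ gives a function $\theta^\trop(v,w)$, the minimum of $\langle\mu,v\rangle+\langle\chi,w\rangle$ over the monomials $z^\mu\chi$ occurring in $\theta$.
Restricting $\theta$ to an arc $\gamma$ gives a Laurent polynomial $\theta_\gamma$ over $F$.

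\begin{definition}\label{def:free}
We say that $\theta$ is \emph{free of cancellation} if $\val_v(\theta_\gamma)$ depends only on $v$ and the weight $w$ of the arc $\gamma$.
Comparing with the arcs $s^wt$, we then have $\val_v(\theta_\gamma)=\theta^\trop(v,w)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\theta$ be a regular function on $G\times T$ that is free of cancellation and has width at most $1/\epsilon$ in $x,y$.
Let $T^\circ\subset T$ be a dense open subset, and $f\colon(\cX,\cE+\epsilon\Theta)\to T^\circ$ a stable family of smooth surfaces.
Assume that $\cX$ contains $G\times T^\circ$ as an open subset over $T^\circ$, in such a way that the fiber over each $t$ is presented by $\theta_t$.
Then the closure of the image of $T^\circ\to\SP$ is the image of a projective toric variety under a finite morphism.
\end{theorem}

We first define the two tuples of functions to be compared.

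\begin{construction}\label{const:Pluecker}
After shrinking $T^\circ$, choose a frame $h_1,\dots,h_r$ of $f_*\cO(k\Theta)$.
The products $h_j\theta^k$ are Laurent polynomials in $x,y$ with coefficients in $\cO(T^\circ)$.
Let $I\subset\bbZ^2$ be the finite set of exponents that occur in them.
For $J\subset I$ with $|J|=r$, let $\omega_J$ be the corresponding maximal minor of their matrix of coefficients.

The ring $\cO(T)$ is factorial.
So, multiplying $h_1$ by a rational function and shrinking $T^\circ$, we may assume that \emph{the $\omega_J$ are regular on $T$ and have no common factor}.
We may also assume that the nonzero coefficients of the $h_j\theta^k$ are units on $T^\circ$.
Now write
\[
\sigma_i=g_i\cdot(h_1\wedge\dots\wedge h_r)^{\otimes N},\qquad g_i\in\cO(T^\circ),
\]
so that the moduli map is $[g_0:\dots:g_l]$.
Finally, for $\mu\in I$ and a cocharacter $w$, put
\[
\beta_\mu(w)=\sup_{v\in\bbQ^2}\big(k\,\theta^\trop(v,w)-\langle\mu,v\rangle\big),\qquad
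\beta_J(w)=\sum_{\mu\in J}\beta_\mu(w).
\]
The number $\beta_\mu(w)$ is the value of a rational linear program, so it lies in $\bbQ\cup\{+\infty\}$.
We have $\beta_\mu(ew)=e\,\beta_\mu(w)$ for every integer $e>0$.
\end{construction}

\begin{lemma}\label{lem:identity}
For every arc $\gamma$ in $T^\circ$, of weight $w$, the numbers $\beta_\mu(w)$ are finite and
\begin{equation}\label{eq:identity}
\min_i\ord g_i(\gamma)+N\min_J\big(\ord\omega_J(\gamma)-\beta_J(w)\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
A base change of $C$ with ramification index $e$ at $0$ multiplies $w$ and all the orders by $e$.
So we may assume that the pullback of the family by $\gamma$ extends to a stable family near $0$, and that the finite $\beta_\mu(w)$ are integers.

Let $\Lambda\subset V$ be as in Proposition \ref{prop:lattice}.
For $h\in V$, write $h\theta_\gamma^k=\sum_{\mu\in I}p_\mu z^\mu$.
Since $\val_v(\theta_\gamma)=\theta^\trop(v,w)$, that proposition gives
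\begin{align*}
h\in\Lambda&\iff\ord p_\mu+\langle\mu,v\rangle\ge k\,\theta^\trop(v,w)\text{ for all }\mu\in I,\ v\in\bbQ^2\\
&\iff\ord p_\mu\ge\beta_\mu(w)\text{ for all }\mu\in I.
\end{align*}
As $\Lambda$ spans $V$, and every $\mu\in I$ occurs for one of the $h_j$, all the $\beta_\mu(w)$ are finite.

Embed $V$ in $F^I$ by $h\mapsto(s^{-\beta_\mu(w)}p_\mu)_\mu$.
Then $\Lambda=V\cap R^I$, so $\Lambda$ is a direct summand of $R^I$.
Hence an element of $\bigwedge^rV$ generates $\bigwedge^r\Lambda$ exactly when the least order of its Pl\"ucker coordinates is zero.
The coordinates of $h_1\wedge\dots\wedge h_r$ are $s^{-\beta_J(w)}\omega_J(\gamma)$.
If $d$ is their least order, then $s^{-d}h_1\wedge\dots\wedge h_r$ generates $\bigwedge^r\Lambda$.
Since the $\sigma_i$ generate $(\bigwedge^r\Lambda)^{\otimes N}$, we conclude that $\min_i\ord g_i(\gamma)=-Nd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
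We first show that the $g_i$ are regular on $T$.
Let $Z\subset T$ be a prime divisor, and apply Lemma \ref{lem:identity} to an arc that crosses $Z$ transversally at a general point.
Its weight is $0$, and $\beta_\mu(0)=0$ by finiteness and homogeneity.
So $\min_i\ord_Zg_i=-N\min_J\ord_Z\omega_J=0$, as required.

Now fix a cocharacter $w$, and let $\gamma$ range over the arcs in $T^\circ$ of weight $w$.
By \eqref{eq:trop}, both summands of \eqref{eq:identity} take their least value on the arc $s^wt$ with $t$ general.
Their sum is constant, so each summand is constant.
Therefore
\begin{equation}\label{eq:no_cancellation}
\min_i\ord g_i(\gamma)=\min_ig_i^\trop(w)\quad\text{for every arc $\gamma$ in $T^\circ$ of weight $w$.}
\end{equation}

Let $\Pi$ be the convex hull of the characters occurring in $g_0,\dots,g_l$, and let $(\oT,L)$ be the polarized projective toric variety of $\Pi$.
Its open torus is a quotient of $T$.
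The characters in $\Pi$ are generating sections of $L$, and the $g_i$ are sections of $L$.
We claim that the $g_i$ have no common zero.

Any point $q\in\oT$ is the limit of $s^wt$ as $s\to0$, for some $w$ and some $t\in T(\bbC)$.
Choose coordinates on $T$ and a point $t'\in T^\circ(\bbC)$, and put $\gamma(s)=s^w\cdot(t+s(t'-t))$.
This arc has weight $w$ and limit $q$, and it is an arc in $T^\circ$ because $\gamma(1)=t'$.
Let $\chi$ be a vertex of $\Pi$ that minimizes $\langle\chi,w\rangle$.
Among the characters in $\Pi$ it has least order along $\gamma$, so it generates $L$ at $q$.
By \eqref{eq:no_cancellation}, some $g_i/\chi$ has order zero along $\gamma$.
Thus $g_i(q)\ne0$, proving the claim.

So $[g_0:\dots:g_l]$ is a morphism $\oT\to\bbP^l$.
It is finite because it pulls $\cO(1)$ back to the ample line bundle $L$.
Since $T^\circ$ has dense image in $\oT$, the image of this morphism is the closure of the image of $T^\circ$.
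\end{proof}

\section{The families of del Pezzo triples}\label{sec:del_Pezzo}

In this section we parametrize the del Pezzo triples of each degree and deduce Theorem \ref{thm:main}.

\subsection{Blowing down to a fixed pair}

\begin{lemma}\label{lem:blowdown}
Let $(X,E,\Theta)$ be a del Pezzo triple of degree $n\ge2$.
Then $n\le6$.
Moreover, $X$ is the blowup of a surface $Y$ at distinct smooth points of an anti-canonical cycle $D=D_1+\dots+D_n$ with strict transform $E$, where $(Y,D)$ depends only on $n$:
\begin{enumerate}
\item For $n=2$, $Y=\bbP^2$, and $D$ is the union of a line and a conic meeting transversally.
\item For $n=3,4,5,6$, $Y$ is respectively $\bbP^2$, $\bbP^1\times\bbP^1$, and the toric del Pezzo surfaces of degrees $7$ and $6$, and $D$ is the toric boundary.
\end{enumerate}
The number of centers on $D_i$ is $d_i-1$, where $d_i\coloneqq-K_Y\cdot D_i$.
\end{lemma}

\begin{proof}
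A del Pezzo surface of degree at least $7$ has at most three $(-1)$-curves, so $n\le6$.
If $n=6$, then $X$ is toric and its six $(-1)$-curves form the toric boundary.
Assume $n\le5$.

A $(-1)$-curve outside an anti-canonical cycle meets the cycle once.
Contracting it gives a del Pezzo surface with an anti-canonical cycle of the same length, and raises the self-intersection of one component by $1$.
We contract such a curve meeting the $i$-th component, successively for $i=1,\dots,n$ if $n\le4$, and for $i=1,2$ if $n=5$.

To see that this is possible, recall that a $(-1)$-curve meets at least three others in degree at most $5$, two others in degree $6$, and at least one other in degree $7$.
At step $i$ the surface has degree $n+i-1$, and the $i$-th component is still a $(-1)$-curve.
Its neighbors in the cycle include at most two $(-1)$-curves if $i=1$, at most one if $i>1$, and none if $i=n$.
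The degree is at most $5$ if $i=1$, and at most $6$ unless $i=n=4$, when it is $7$.
So the required curve exists at each step.

If $n=2,3$, the cycle now contains no $(-1)$-curve, and we compose with any blowdown to $\bbP^2$.
If $n=4,5$, we have reached a surface $Y$ of degree $8$ or $7$, on which $D_1$ and $D_2$ have square zero and meet once.
Their pencils give a birational morphism $Y\to\bbP^1\times\bbP^1$, which sends $D_1,D_3$ to two fibers of one ruling and $D_2,D_n$ to two fibers of the other.
It is an isomorphism for $n=4$.
For $n=5$ it is the blowup of a corner of this square, with exceptional curve $D_4$.

The centers are distinct because $X$ has no curve of square less than $-1$.
Their number on $D_i$ follows from $-K_X\cdot E_i=1$.
\end{proof}

\subsection{The parameter torus}

Fix $2\le n\le6$ and $(Y,D)$ as in Lemma \ref{lem:blowdown}.
Let $S$ be the variety of sections $\theta\in H^0(Y,-K_Y)$ that are nonzero at the nodes of $D$, together with an ordering of the $d_i$ zeros of $\theta|_{D_i}$ for each $i$.

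\begin{proposition}\label{prop:parameter}
We have $S\simeq T_0\times\bbA^1$ for a torus $T_0$.
Put $T=T_0\times\Gm\subset S$.
There are an open embedding $G\subset Y$ with $\Div_Y\Omega=-D$, and a trivialization of $-K_Y$ on $G$, such that the universal section $\theta\in\cO(G\times T)$ is free of cancellation and has width at most $9$.
\end{proposition}

\begin{proof}
\textbf{Case I}: $n\ge3$.
Let $G$ be the open torus of $Y$.
Sections of $-K_Y$ are Laurent polynomials with exponents in a reflexive polygon, and in the usual coordinates their width is at most $6$.
Let $\mu_1,\dots,\mu_n$ be the vertices in cyclic order, with $\mu_{i+1}=\mu_i+d_ie_i$ and $e_i$ primitive.
The origin is the only interior lattice point.
So a point of $S$ is given by the constant term $u\in\bbA^1$ of $\theta$, and by factorizations
\[
c_iz^{\mu_i}\prod_{j=1}^{d_i}(1+a_{ij}z^{e_i}),\qquad c_i,a_{ij}\in\Gm,
\]
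of the parts of $\theta$ supported on the edges.
These must agree at the vertices, which means $c_{i+1}=c_i\prod_ja_{ij}$.
Thus $T_0$ is the torus with coordinates $c_1,a_{ij}$ subject to $\prod_{i,j}a_{ij}=1$, and each $c_i$ is a character.
Since $\val_v$ is a valuation, along any arc in $T$ we have
\[
\val_v(\theta)=\min\Big\{\ord u,\ \min_i\Big(\ord c_i+\langle\mu_i,v\rangle+\sum_j\min\{0,\ord a_{ij}+\langle e_i,v\rangle\}\Big)\Big\}.
\]
This depends only on $v$ and the weight of the arc.

\smallskip
\textbf{Case II}: $n=2$.
Choose affine coordinates $x,x'$ on $\bbP^2$ so that $D$ consists of the line at infinity and the conic $xx'=1$.
Put $y=xx'-1$.
Since $x'=(1+y)/x$, the open set $\{xy\ne0\}\subset\bbA^2$ is a copy of $G$.
The form $\Omega=dx\wedge dx'/y$ has divisor $-D$.
Sections of $-K_Y$ are polynomials of degree at most $3$ in $x,x'$, and each can be written uniquely as
\begin{equation}\label{eq:cubic}
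\theta=\sum_{j=0}^3A_jx^j+\sum_{j=1}^3A_{-j}x'^{\,j}+B_+xy+B_-x'y+uy.
\end{equation}
As a Laurent polynomial in $x,y$ it has exponents in $[-3,3]\times[0,3]$, so its width is at most $9$.
A point of $S$ is given by $u\in\bbA^1$ and by factorizations of the restrictions of $\theta$ to the conic and to the line:
\begin{align*}
A(\xi)&\coloneqq\sum_{j=-3}^3A_j\xi^j=c\,\xi^{-3}\prod_{j=1}^6(1+a_j\xi),\\
B(\xi,\eta)&\coloneqq A_3\xi^3+B_+\xi^2\eta+B_-\xi\eta^2+A_{-3}\eta^3=c\prod_{j=1}^3(\eta+b_j\xi).
\end{align*}
Thus $T_0$ is the torus with coordinates $c,a_j,b_j$ subject to $\prod a_j=\prod b_j$.

Fix an arc in $T$ and $v=(v_1,v_2)$, and put $v_1'=\val_v(x')=\min\{0,v_2\}-v_1$.
Group the Laurent expansion of $\theta$ by powers of $x$.
Each group is $x^j$ or $x'^{\,j}$ times a polynomial of degree at most one in $y$.
It follows that $\val_v(\theta)$ is the least of the values of the ten terms of \eqref{eq:cubic}.
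We claim that
\begin{equation}\label{eq:degree_two}
\val_v(\theta)=\min\big\{\ord u+v_2,\ \ \val_{v_1}A,\ \ \val_{-v_1'}A,\ \ \val_{(v_1,v_1')}B+v_2-v_1-v_1'\big\}.
\end{equation}
Indeed, expand the Gauss valuations on the right as minima over monomials.
The values of all ten terms appear.
Each of the other entries is the value of one of the ten terms plus a positive multiple of $-v_1-v_1'$ or of $v_2-v_1-v_1'$.
Both numbers are non-negative, so \eqref{eq:degree_two} holds.
Finally, $A$ and $B$ are products of monomials and binomials.
As in Case I, their Gauss valuations depend only on $v$ and on the orders of $c,a_j,b_j$.
\end{proof}

\subsection{The Weierstrass family in degree one}

For $(a,b)=(a_1,\dots,a_4,b_1,\dots,b_6)\in\bbA^{10}$, put
\[
A=-3z^4+\sum_{i=1}^4a_iz^{4-i}t^i,\qquad B=2z^6+\sum_{j=1}^6b_jz^{6-j}t^j.
\]
In $\bbP(1,1,2,3)$ with coordinates $t,z,x,y$, consider the triple
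\begin{equation}\label{eq:Weierstrass}
X=\{y^2=x^3+Ax+B\},\qquad E=X\cap\{t=0\},\qquad\Theta=X\cap\{z=0\}.
\end{equation}
The curve $E$ has equation $y^2=(x-z^2)^2(x+2z^2)$.
It is irreducible with one node, and the node is not on $\Theta$.

\begin{proposition}\label{prop:Weierstrass}
For $(a,b)\ne0$, the pair $(X,E+\epsilon\Theta)$ is stable.
\end{proposition}

\begin{proof}
The hypersurface $X$ avoids the singular points of $\bbP(1,1,2,3)$, and $K_X+E\sim0$.
So $K_X+E+\epsilon\Theta$ is ample, and it remains to show that the pair is semi-log-canonical.

The curves $E$ and $\Theta$ meet only at the point $t=z=0$, where $X$ is smooth and they cross transversally.
The surface $X$ is smooth wherever the Cartier divisor $E$ is smooth.
Near the node of $E$, the Morse lemma gives an analytic equation $\xi\eta=\varphi(t)$ for $X$, with $E=\{t=0\}$.
This is a toric pair if $\varphi\ne0$, and a normal crossing pair if $\varphi=0$.
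So we may restrict to the chart $t=1$, where $A$ and $B$ are polynomials in $z$.

Suppose that $4A^3+27B^2$ is not identically zero.
Then there is no point $z_0$ where $A$ and $B$ vanish to orders $4$ and $6$, for this would force $A=-3(z-z_0)^4$ and $B=2(z-z_0)^6$.
So the Weierstrass equation is minimal.
Hence $X\setminus E$ has du Val singularities, and $\Theta$ pulls back to a Kodaira fiber on the minimal resolution (see \cite[III.3]{Miranda}).
Every such fiber has log canonical threshold at least $1/6>\epsilon$.

Suppose instead that $4A^3+27B^2=0$.
Then $A=-3h^2$ and $B=2h^3$ for a monic quadratic polynomial $h(z)$, and $h\ne z^2$ because $(a,b)\ne0$.
With $\xi=x-h$ the equation becomes $y^2=\xi^2(\xi+3h)$.
This hypersurface has normal crossings in codimension one.
Its normalization is the plane with coordinates $z$ and $\eta=y/\xi$.
There the conductor is the reduced conic $\eta^2=3h(z)$, and $\Theta$ pulls back to the line $z=0$.
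Since $h\ne z^2$, the conic is smooth where it meets this line.
So the conic plus $\epsilon$ times the line is a log canonical boundary, as $\epsilon\le1/2$.
\end{proof}

\subsection{Proof of the main theorem}

Suppose that $Q$ contains a del Pezzo triple of degree $n$.

\smallskip
\textbf{Case I}: $n\ge2$.
For a point of $S$, blow up $Y$ at the first $d_i-1$ zeros of $\theta$ on each $D_i$.
Let $S^\circ\subset S$ be the open subset where these points are distinct and the blowup $X$ is del Pezzo.
Let $E$ be the strict transform of $D$, and let $\Theta$ be the pullback of $\Div\theta$ minus the sum of the exceptional curves.
This defines a family of del Pezzo triples of degree $n$ over $S^\circ$.

Every del Pezzo triple of degree $n$ occurs in it.
Indeed, under the blowdown of Lemma \ref{lem:blowdown}, $\Theta$ maps to an anti-canonical divisor on $Y$ that contains the centers and avoids the nodes of $D$.
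So $S^\circ$ is non-empty.
It is irreducible by Proposition \ref{prop:parameter}, hence its image is $Q$.

The open subset $T^\circ=T\cap S^\circ$ is dense in $S^\circ$, so its image is dense in $\oQ$.
The blowups do not affect $G$, and $\Div_X\Omega=-E$.
Thus the fibers over $T^\circ$ are presented by $\theta$.
By Proposition \ref{prop:parameter}, $\theta$ is free of cancellation and has width at most $9\le1/\epsilon$.
Theorem \ref{thm:criterion} now gives a finite surjection from a projective toric variety onto $\oQ$.

\smallskip
\textbf{Case II}: $n=1$.
A del Pezzo surface of degree one is a sextic $y^2=x^3+Ax+B$ in $\bbP(1,1,2,3)$, where $t,z$ may be any basis of $H^0(-K_X)$.
Choose them to be equations of $E$ and $\Theta$.
Since $E$ is nodal, we can rescale $z$ so that $A=-3z^4$ and $B=2z^6$ modulo $t$.
Conversely, every smooth member of \eqref{eq:Weierstrass} is a del Pezzo triple of degree one.
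So these triples are exactly the fibers of \eqref{eq:Weierstrass} over a dense open subset of $\bbA^{10}\setminus0$, and together they form $Q$.

By Proposition \ref{prop:Weierstrass}, the family \eqref{eq:Weierstrass} gives a morphism $\bbA^{10}\setminus0\to\SP$.
It is invariant under the action of $\Gm$ that rescales $t$, for which $a_i$ has weight $i$ and $b_j$ has weight $j$.
So it descends to a morphism
\[
\bbP(1,1,2,2,3,3,4,4,5,6)\longrightarrow\SP
\]
with image $\oQ$.
This morphism is not constant, since the family has both smooth and singular members.
Its source is a projective toric variety of Picard number one, so it is finite.
This completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Alexeev}
V.~Alexeev.
Complete moduli in the presence of semiabelian group action.
\emph{Ann. of Math. (2)}, 155(3):611--708, 2002.

\bibitem{AAB}
V.~Alexeev, H.~Arg\"uz, and P.~Bousseau.
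The KSBA moduli space of stable log Calabi-Yau surfaces.
arXiv:2402.15117, 2024.

\bibitem{AT}
V.~Alexeev and A.~Thompson.
ADE surfaces and their moduli.
\emph{J. Algebraic Geom.}, 30(2):331--405, 2021.

\bibitem{BL}
H.~Blum and Y.~Liu.
Valuative independence for Calabi-Yau varieties.
arXiv:2604.27890, 2026.

\bibitem{BFJ}
S.~Boucksom, C.~Favre, and M.~Jonsson.
A refinement of Izumi's theorem.
In \emph{Valuation theory in interaction}, pages 55--81. Eur. Math. Soc., Z\"urich, 2014.

\bibitem{CMMM}
M.-W.~Cheung, T.~Magee, T.~Mandel, and G.~Muller.
Valuative independence and cluster theta reciprocity.
arXiv:2505.09585, 2025.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky.
\emph{Discriminants, resultants, and multidimensional determinants}.
Birkh\"auser, Boston, 1994.

\bibitem{GHK}
M.~Gross, P.~Hacking, and S.~Keel.
Moduli of surfaces with an anti-canonical cycle.
\emph{Compos. Math.}, 151(2):265--291, 2015.

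\bibitem{HKY}
P.~Hacking, S.~Keel, and T.~Y.~Yu.
Secondary fan, theta functions and moduli of Calabi-Yau pairs.
arXiv:2008.02299, 2020.

\bibitem{Kollar}
J.~Koll\'ar.
\emph{Families of varieties of general type}, volume 231 of \emph{Cambridge Tracts in Mathematics}.
Cambridge University Press, 2023.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman.
Affine structures and non-Archimedean analytic spaces.
In \emph{The unity of mathematics}, volume 244 of \emph{Progr. Math.}, pages 321--385. Birkh\"auser, Boston, 2006.

\bibitem{KP}
S.~J.~Kov\'acs and Zs.~Patakfalvi.
Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension.
\emph{J. Amer. Math. Soc.}, 30(4):959--1021, 2017.

\bibitem{Looijenga}
E.~Looijenga.
Rational surfaces with an anticanonical cycle.
\emph{Ann. of Math. (2)}, 114(2):267--322, 1981.

\bibitem{Miranda}
R.~Miranda.
\emph{The basic theory of elliptic surfaces}.
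ETS Editrice, Pisa, 1989.

\bibitem{MN}
M.~Musta\c t\u a and J.~Nicaise.
Weight functions on non-Archimedean analytic spaces and the Kontsevich-Soibelman skeleton.
\emph{Algebr. Geom.}, 2(3):365--404, 2015.

\bibitem{Tran}
P.~Q.~B.~Tran.
Surfaces with canonical hyperplane sections and their moduli spaces.
arXiv:2611.41615, 2026.

\end{thebibliography}

\end{document}
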